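\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qinf}{\QQ_\infty}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vp}{\varphi}
\newcommand{\vpi}{\varpi}
\newcommand{\ve}{\varepsilon}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\Iw}{\mathrm{Iw}}
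\newcommand{\tl}{\tilde\lambda}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Signed Selmer groups in arbitrary weight and slope]{Iwasawa invariants of signed Selmer groups in arbitrary weight and slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hatley and Lei compared the Iwasawa invariants of the signed Selmer groups of two congruent non-ordinary modular forms having the same even weight and large slope. We prove a comparison formula for any two congruent non-ordinary newforms of level prime to $p$, with no condition on the weights, the slopes or the residual representation. It contains a new local term, the relative position of the two Wach modules modulo $p$. We compute this term for slopes greater than $\lfloor (k-2)/p\rfloor$, and bound it sharply for all slopes, when the residual representation is irreducible at $p$. In contrast with Hida families, the $\lambda$-invariants grow linearly with the weight. For suitable bases of the Wach modules, the vanishing of the $\mu$-invariants is equivalent to Conjecture~A of Coates and Sujatha, and so holds when the residual representation is reducible.
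\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $p$ be an odd prime, and let $f$ and $g$ be newforms with the same mod $p$ Galois representation. When they are ordinary at $p$, the work of Greenberg--Vatsal \cite{GV} and Emerton--Pollack--Weston \cite{EPW} shows that their cyclotomic $\mu$-invariants vanish together, and that their non-primitive $\lambda$-invariants are then equal. The weights of $f$ and $g$ play no role.

At a non-ordinary prime one works with pairs of signed Selmer groups. They were introduced by Kobayashi \cite{Ko} and Lei \cite{Le} when $a_p=0$, and in general by Lei--Loeffler--Zerbes \cite{LLZ10}, whose construction attaches two Coleman maps to a basis of the Wach module. Kim \cite{Ki09} proved the comparison theorem for elliptic curves with $a_p=0$. Hatley and Lei \cite[Theorem~4.6]{HL} extended it to two forms of the \emph{same} even weight $k$ with real coefficients and slopes greater than $\lfloor(k-2)/(p-1)\rfloor$. They also assume residual irreducibility, the vanishing of certain local invariants, and that the Selmer groups are cotorsion.

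The later comparison theorems of Ponsinet \cite{Po} and Corpuz--Lei \cite{CL} are in the Fontaine--Laffaille range. For unequal weights, the closest results are analytic. Following the study of Mazur--Tate elements in \cite{PW}, Gajek-Leonard \cite{Ga} and Gajek-Leonard--Lei \cite[Theorem~C]{GL} related the signed $p$-adic $L$-functions in the two weights $2$ and $p+1$, and found that one $\lambda$-invariant is shifted by $p-1$. The parity theorem that Hatley and Lei deduce from their comparison is now known for Bloch--Kato Selmer groups in all even weights \cite{BKNO}, so we concentrate on the comparison itself.

In this paper we treat all weights and all slopes. Let $f$ and $g$ be congruent non-ordinary newforms of level prime to $p$ and weights $k_f,k_g\ge2$. For $i\in\{1,2\}$ and a character $\theta$ of $\Gal(\QQ(\mu_p)/\QQ)$, put
\[
\tl_i(f,\theta)=\lambda_i^{\Sigma_0}(f,\theta)+\xi_i(f,\theta).
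\]
Here $\lambda_i^{\Sigma_0}$ is the $\lambda$-invariant of the non-primitive signed Selmer group, and $\xi_i$ is that of the cokernel of the $i$-th Coleman map. The term $\xi_i$ is zero for a sufficiently general basis and is explicit for the bases used in \cite{HL} (Corollary~\ref{cor:xi}). We prove the following.
\begin{itemize}
\item The Wach modules of $f$ and $g$ always have \emph{matched} bases, a local condition modulo $p$. For any matched bases, the $i$-th signed Selmer group of $f$ is cotorsion with $\mu=0$ if and only if that of $g$ is, and then
\[
\tl_i(g,\theta)=\tl_i(f,\theta)+c_i,\qquad c_1+c_2=k_g-k_f .
\]
The integers $c_1,c_2$ are the elementary divisors of one reduced Wach module with respect to the other (Theorem~\ref{thm:main}).
\item The matched bases can be chosen so that all the signed Selmer groups are cotorsion, all $\xi_i$ vanish, and $\mu=0$ whenever the relevant case of Conjecture~A of \cite{CS} holds. When it fails, no basis gives $\mu=0$ (Theorem~\ref{thm:generic}). It holds if the residual representation is reducible (Corollary~\ref{cor:eis}).
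\item Suppose that $p+1\nmid k_f-1$ and that each form has slope greater than $\lfloor(k-2)/p\rfloor$, where $k$ is its weight. Then there are \emph{standard} bases, which are matched up to order, and the $c_i$ depend only on the weights (Theorem~\ref{thm:explicit}). For instance, if $k_g\equiv k_f \bmod p^2-1$, then
\[
c_1=\frac{k_g-k_f}{p+1},\qquad c_2=\frac{p(k_g-k_f)}{p+1}.
\]
As a local condition for the existence of standard bases, the slope bound is optimal for infinitely many even weights (Proposition~\ref{prop:exist}).
\item If the residual representation is absolutely irreducible at $p$, then for all slopes we have the sharp bound $(p+1)c_i\ge k_g-1-p(k_f-1)$ (Proposition~\ref{prop:bounds}).
\item For each prime $p\equiv3\bmod4$ with $p\ge7$, there are mutually congruent forms of level $32$ and weights $2+n(p^2-1)$ whose plus and minus Selmer groups have $\mu=0$ and $\lambda$-invariants $n(p-1)$ and $2n$ (Example~\ref{ex:cm}). The literal analogue of the theorem of Emerton--Pollack--Weston is therefore false.
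\end{itemize}
We do not prove Conjecture~A in general, and for small slopes we do not have a closed formula for the individual $c_i$. For equal weights our formula recovers the theorem of Hatley and Lei, with a correction at certain exceptional values of $a_p$ (Remark~\ref{rk:HL}).

\subsection{Notation}

Let $E/\Qp$ be a sufficiently large finite extension, with integers $\cO$, uniformizer $\vpi$ and residue field $\FF$. A bar denotes reduction modulo $\vpi$, or the corresponding object for the residual representation. Let $\Qinf=\QQ(\mu_{p^\infty})$, and let $K_\infty$ be the $\Zp$-extension of $\QQ$. Write $\Gamma=\Gal(\Qinf/\QQ)=\Delta\times\Gamma_0$ with $\Gamma_0\cong\Zp$. Let $\chi$ be the cyclotomic character and $\omega=\chi|_\Delta$. For a character $\theta$ of $\Delta$ with idempotent $e_\theta$, we put $M^\theta=e_\theta M$. Pontryagin duals $M^\vee$ carry the contragredient action. Let $\gamma\in\Gamma_0$ satisfy $\chi(\gamma)=1+p$, and set
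\[
X=\gamma-1,\qquad \Lambda=\cO\lb X\rb,\qquad\Omega=\FF\lb X\rb,\qquad\cK=\FF(\!(X)\!).
\]
A finitely generated $\Lambda$-module is torsion with $\mu=0$ exactly when it is finitely generated over $\cO$, and then $\lambda$ is its $\cO$-rank.

Let $S=\cO\lb\pi\rb$, with $\vp(\pi)=(1+\pi)^p-1$ and $\delta(\pi)=(1+\pi)^{\chi(\delta)}-1$ for $\delta\in\Gamma$. Let $\psi$ be the usual left inverse of $\vp$, let $q=\vp(\pi)/\pi$, and let $v$ be the $\pi$-adic valuation of $\FF(\!(\pi)\!)$.

A \emph{form} is a cuspidal newform $f$ with coefficients in $E$, of weight $k\ge2$, level prime to $p$ and any nebentypus $\ve_f$, whose slope $\ord_p a_p(f)$ is positive. We put $h=k-1$ and $\ve=\ve_f(p)$, and add subscripts when two forms are present.

\subsection{Sketch of proofs}

The Wach modules of congruent forms are in general not congruent, so the method of \cite{HL} does not apply. However, their reductions are two lattices in the same $(\vp,\Gamma)$-module $\cD$. In Section~\ref{sec:signed} we use a twisted action of $\Gamma_0$ to make $\cD$ a two-dimensional vector space over $\cK$. This structure does not depend on the form, and the Coleman maps modulo $\vpi$ are coordinate functions for it.

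In Section~\ref{sec:wach} we apply the elementary divisor theorem over $\Omega$. It gives bases for which the residual Coleman maps of $f$ and $g$ differ by powers of $X$. We then compute or bound the exponents. In Section~\ref{sec:inv} we express $\tl_i$ as the index of a $\cK$-linear map built from the residual Coleman map and global residual data. Using an index, rather than the order of a residual Selmer group, removes any need to exclude finite submodules. Section~\ref{sec:examples} discusses hypotheses and examples.

\section{Signed Selmer groups}\label{sec:signed}

\subsection{Coleman maps}

Let $f$ be a form and $V_f$ Deligne's representation, with Hodge--Tate weights $\{0,-h\}$. It is crystalline and absolutely irreducible at $p$, and its crystalline Frobenius has trace $a_p$ and determinant $\ve p^h$. Fix any $G_\QQ$-stable lattice $\T=\T_f$ in $V=V_f(h)$, and let $A=\Hom(\T,\mu_{p^\infty})$.

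Let $\DD(\T)$ be the $(\vp,\Gamma)$-module of $\T$ and $N=N_f\subset\DD(\T)$ its Wach module. We use the following results of Berger \cite[\S II.1, \S III.4]{Be04}, \cite[Theorem~A.3]{Be03}.
\begin{itemize}
\item $N$ is a free $S$-module of rank $2$ which generates $\DD(\T)$. It is $\Gamma$-stable, and $\Gamma$ acts trivially on $N/\pi N$.
\item We have $N\subset\vp^*N\subset q^{-h}N$, where $\vp^*N$ is the $S$-span of $\vp(N)$. The determinant of $\vp$ lies in $q^{-h}S^\times$.
\item $H^1_\Iw(\Qp,\T)=\DD(\T)^{\psi=1}=N^{\psi=1}$. The first equality, due to Fontaine, is functorial and also holds for $\bar\T$.
\end{itemize}
Thus $\bar N$ is an $\FF\lb\pi\rb$-lattice in $\cD=\DD(\bar\T)$. Averaging over $\Delta$ shows that $\bar N$ has a $\Delta$-invariant basis.

For $\delta\in\Gamma_0$ and $x$ in $\DD(\T)$ or $\cD$, put
\[
\delta*x=(1+\pi)^{(\chi(\delta)-1)/p}\,\delta(x),\quad\text{so that}\quad\delta\big((1+\pi)\vp(x)\big)=(1+\pi)\vp(\delta*x).
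\]
All $\Lambda$-module structures on $N$ and $\cD$ refer to this action. The next lemma refines the freeness theorem of \cite[\S3]{LLZ10}.

\begin{lemma}\label{lem:star}
The action $*$ makes $\cD$ a $\cK$-vector space of dimension $2$, and $X^j*\bar N=\pi^j\bar N$ for all $j\in\ZZ$. The module $N$ is free over $\Lambda$, and its $\Lambda$-bases are exactly its $S$-bases.
\end{lemma}
\begin{proof}
Let $n\in\bar N$ be $\Delta$-invariant. Then $(\gamma-1)n$ is a $\Delta$-invariant element of $\pi\bar N$. As $\Delta$ acts on $\pi^j\bar N/\pi^{j+1}\bar N$ by $\omega^j$, it lies in $\pi^{p-1}\bar N$. Also $\gamma(\pi)\equiv\pi\bmod\pi^p$ in $\FF\lb\pi\rb$. Since $p\ge3$, it follows that $(\gamma-1)\pi^j\bar N\subset\pi^{j+2}\bar N$ for all $j$. Hence
\[
X*x=\pi x+(1+\pi)(\gamma-1)x\equiv\pi x\bmod\pi^{j+2}\bar N\qquad(x\in\pi^j\bar N).
\]
By completeness, $X$ maps $\pi^j\bar N$ bijectively onto $\pi^{j+1}\bar N$, and $\bar N$ is free of rank $2$ over $\Omega$. As $N$ is compact and $\cO$-flat, it is free over $\Lambda$. For either ring, a basis of $N$ is a lift of a basis of $\bar N/\pi\bar N$.
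\end{proof}

Fix $\theta$, and put $H=H^1_\Iw(\Qp,\T)^\theta$ and $H^2=H^2_\Iw(\Qp,\T)^\theta$. By local irreducibility, neither $V$ nor its dual has invariants over $\Qp(\mu_{p^\infty})$. So $H$ is torsion-free of rank $2$ over $\Lambda$ and $H^2$ is finite (see \cite{PR}). We have an exact sequence and an equality
\begin{equation}\label{eq:local}
0\to H/\vpi H\to\bar H\to H^2[\vpi]\to0,\qquad H^2/\vpi H^2=\bar H^2 .
\end{equation}

Since $\DD(\T)^{\psi=0}=\bigoplus_{\sigma\in\Delta}\sigma\big((1+\pi)\vp(\DD(\T))\big)$, the map $n\mapsto e_\theta\big((1+\pi)\vp(n)\big)$ is a $\Lambda$-isomorphism from $\DD(\T)$ onto $(\DD(\T)^{\psi=0})^\theta$. In the same way it takes $N$ onto $((\vp^*N)^{\psi=0})^\theta$. We may therefore define a $\Lambda$-linear map
\[
\cC:H\to N\qquad\text{by}\qquad(1-\vp)x=e_\theta\big((1+\pi)\vp(\cC x)\big).
\]
Given a basis $n_1,n_2$ of $N$, the Coleman maps $\Col_i:H\to\Lambda$ are defined by
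\[
\cC x=\Col_1(x)*n_1+\Col_2(x)*n_2 .
\]
These are the $\theta$-components of the maps of \cite{LLZ10} and \cite[\S2.1]{HL}. In \cite{HL} the basis is further normalized modulo $\pi$; we allow all bases.

The same formula defines $\bar\cC:\bar H\to\cD$, which depends only on $\bar\T$. Its kernel lies in the finite group $\cD^{\vp=1}$, and $\bar H$ has rank $2$ over $\Omega$. Therefore
\begin{equation}\label{eq:iso}
\bar\cC:\bar H\otimes_\Omega\cK\xrightarrow{\ \sim\ }\cD .
\end{equation}
Let $\overline{\Col}_i:\bar H\otimes\cK\to\cK$ be its coordinates in the basis $\bar n_1,\bar n_2$. They are non-zero, so $\coker\Col_i$ is finitely generated over $\cO$. We put
\[
\xi_i(f,\theta)=\rank_\cO\coker\Col_i .
\]

\subsection{Images of the Coleman maps}

The results of this subsection are essentially those of \cite{LLZ11}; see also \cite[\S2.3]{HL}. We give a proof which needs no condition on the eigenvalues of Frobenius.

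Let $D=\DD_{\mathrm{cris}}(V)$, and let $\nu$ span $\Fil^0D$. It is not an eigenvector of $\vp$. Let $\mathcal R^+$ be the ring of analytic functions on the open unit disc, and $\partial=(1+\pi)d/d\pi$. By \cite[\S II.2]{Be04} there is a $(\vp,\Gamma)$-equivariant inclusion $N\subset\mathcal R^+\otimes D$ which identifies $(N/\pi N)\otimes E$ with $D$. Since $\vp^{-1}(N)\subset\mathbb B_{\mathrm{dR}}^+\otimes V$, we have
\begin{equation}\label{eq:fil}
(\partial^jx)(\zeta-1)\in E(\zeta)\,\vp\nu\qquad(x\in N,\ 0\le j<h,\ \zeta\in\mu_p\setminus\{1\}).
\end{equation}
For $0\le j<h$ define
\[
\rho_j:N\to D,\qquad\rho_j(n)=\partial^j\big((1+\pi)\vp(n)\big)(0).
\]
Then $\rho_j(X*n)=X_j\rho_j(n)$, where $X_j=(1+p)^j-1$. The image of $\rho_j$ spans $D$, because $\rho_j(\pi^jn)=j!\,p^j\vp(n(0))$. Let $L_j\subset D$ be the line spanned by $\vp\nu$ if $\omega^j\neq\theta$, and by
\[
\big(p^{h-1-j}+\ve p^j-a_p\big)\vp\nu+(p-1)p^{h-1}\vp^2\nu\qquad\text{if }\omega^j=\theta.
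\]

\begin{proposition}\label{prop:image}
We have $\xi_i(f,\theta)=\#\{0\le j<h:\rho_j(n_{3-i})\in L_j\}$.
\end{proposition}
\begin{proof}
Let $Q=N/\cC(H)$, so that $\coker\Col_i=Q/\Lambda n_{3-i}$. The $X_j$ are distinct, so it is enough to prove that the $\rho_j$ induce an isomorphism $Q\otimes E\cong\bigoplus_jD/L_j$. This follows once we show that $\rho_j(\cC H)\subset L_j$ and that $\dim Q\otimes E\le h$.

Let $x\in H$, and put $u=\rho_j(\cC x)$ and $w=(\partial^jx)(0)$. Apply $\partial^j$ to the equation defining $\cC$ and evaluate at $\zeta-1$, for $\zeta\in\mu_p$. This gives
\[
(\partial^jx)(\zeta-1)-p^j\vp w=\frac1{p-1}\sum_{\sigma\in\Delta}(\theta^{-1}\omega^j)(\sigma)\,\zeta^\sigma\cdot u .
\]
If $\omega^j\ne\theta$, the Gauss sum is not constant on $\mu_p\setminus\{1\}$. Subtracting two of these equations and using \eqref{eq:fil}, we get $u\in E\vp\nu$.

If $\omega^j=\theta$, taking $\zeta=1$ gives $u=(1-p^j\vp)w$, and then taking $\zeta\ne1$ gives $(1-p^{j+1}\vp)w\in E\vp\nu$. The vectors $w$ with this property form the line spanned by $(1-p^{j+1}\vp')\vp\nu$, where $\vp'=\mathrm{tr}(\vp)-\vp$. This is so even if $1-p^{j+1}\vp$ is singular, because its image is then a $\vp$-stable line and does not contain $\vp\nu$. On $D$, the operator $\vp$ has trace $a_pp^{-h}$ and determinant $\ve p^{-h}$. Hence
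\[
(1-p^j\vp)(1-p^{j+1}\vp')=p^{j+1-h}\big(p^{h-1-j}+\ve p^j-a_p+(p-1)p^{h-1}\vp\big),
\]
and again $u\in L_j$.

If $x\in N$ and $\psi((1-\vp)x)=0$, then $\psi x=x$. So $Q$ embeds in the cokernel $U$ of the injective map $1-\vp:N^\theta\to(\vp^*N)^\theta$. As $1-\vp$ is bijective on $\pi^r\bar N$ for large $r$, the space $U/\vpi U$ is finite and
\[
\rank_\cO U=\dim U/\vpi U-\dim U[\vpi]=\dim(\vp^*\bar N/\bar N)^\theta .
\]
The space $\vp^*\bar N/\bar N$ has dimension $(p-1)h$. Both lattices have $\Delta$-invariant bases, so their quotient comes from an $\FF\lb\pi\rb^\Delta$-module by extension of scalars. It is therefore a multiple of the regular representation of $\Delta$, and $\rank_\cO U=h$.
\end{proof}

\begin{corollary}\label{cor:xi}
\begin{enumerate}
\item If $n_1,n_2$ lie outside a certain finite union of proper $E$-subspaces of $N\otimes E$, then $\xi_i(f,\theta)=0$ for all $i$ and $\theta$.
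\item If $\vp(n_1)=n_2$, then
\begin{align*}
\xi_1(f,\theta)&=\#\{0\le j\le k-2:\ \omega^j=\theta,\ a_p=p^{k-2-j}+\ve p^j\},\\
\xi_2(f,\theta)&=\#\{0\le j\le k-2:\ \omega^j\ne\theta\}.
\end{align*}
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is immediate. For (2), apply \eqref{eq:fil} to $x=\vp(n_1)$. It gives $(\partial^jn_1)(0)\in E\nu$ for $j<h$, that is, $n_1\in E\lb\pi\rb\nu$ modulo $\pi^h$. Hence $\rho_j(n_1)\in E\vp\nu$ and $\rho_j(n_2)\in E\vp^2\nu$. These two vectors span $D$, so they are non-zero, and we apply Proposition~\ref{prop:image}.
\end{proof}

\subsection{Primitive and non-primitive Selmer groups}

Let $\Sigma$ be a finite set of places containing $p$, $\infty$ and the primes dividing the levels of the forms considered. Put $\Sigma_0=\Sigma\setminus\{p,\infty\}$ and
\[
Y_r=\big(H^r(\QQ_\Sigma/\Qinf,A)^\vee\big)^\theta,\qquad
H_\ell=\Big(\bigoplus_{w\mid\ell}H^1(\QQ_{\infty,w},A)^\vee\Big)^\theta\quad(\ell\in\Sigma_0).
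\]
Define $\bar Y_r$ in the same way using $A[\vpi]$. The module $Y_0$ is finite, and
\begin{equation}\label{eq:global}
\begin{gathered}
0\to Y_2/\vpi Y_2\to\bar Y_2\to Y_1[\vpi]\to0,\\
0\to Y_1/\vpi Y_1\to\bar Y_1\to Y_0[\vpi]\to0,\qquad Y_0/\vpi Y_0=\bar Y_0 .
\end{gathered}
\end{equation}
Each $H_\ell$ is finitely generated over $\cO$. Its rank $\delta_\ell(f,\theta)$ is read off from the Euler factor at $\ell$ \cite[Proposition~2.4]{GV}. Local duality gives maps $\loc:H\to Y_1$ and $H_\ell\to Y_1$. We set
\[
\cX_i^{\Sigma_0}(f,\theta)=Y_1/\loc(\ker\Col_i),\qquad
\cX_i(f,\theta)=\coker\Big(\bigoplus_{\ell\in\Sigma_0}H_\ell\to\cX_i^{\Sigma_0}(f,\theta)\Big).
\]
These are the $\theta$-components of the duals of the groups $\mathrm{Sel}_i^{\Sigma_0}(A/\Qinf)$ and $\mathrm{Sel}_i(A/\Qinf)$ of \cite{HL}. Indeed, the local condition at $p$ there is the annihilator of $\ker\Col_i$, and the unramified subgroups away from $p$ vanish over $\Qinf$.

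One of these two modules is torsion with $\mu=0$ if and only if the other is. In that case we write $\mu_i(f,\theta)=0$; \emph{this notation includes the assertion that they are torsion}. We then denote their $\lambda$-invariants by $\lambda_i^{\Sigma_0}(f,\theta)$ and $\lambda_i(f,\theta)$, and define $\tl_i=\lambda_i^{\Sigma_0}+\xi_i$.

\section{Wach modules modulo $\vpi$}\label{sec:wach}

\subsection{Matched bases}

Whenever two forms $f$ and $g$ are compared, we assume the following.
\begin{itemize}
\item[\textbf{(cong)}] An isomorphism of $G_\QQ$-modules $\bar\T_f\cong\bar\T_g$ is given.
\end{itemize}
Then $\bar N_f$ and $\bar N_g$ are lattices in the same space $\cD$. We say that bases of $N_f$ and $N_g$ are \emph{matched} if
\[
\bar n_{f,i}=F_i*\bar n_{g,i}\quad\text{with }F_i\in\cK^\times\qquad(i=1,2),
\]
and we put $c_i=\ord_XF_i$.

\begin{proposition}\label{prop:matched}
Matched bases exist. For any of them, $\pi^{c_1}$ and $\pi^{c_2}$ are the elementary divisors of $\bar N_f$ with respect to $\bar N_g$ over $\FF\lb\pi\rb$, and $c_1+c_2=k_g-k_f$.
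\end{proposition}
\begin{proof}
By Lemma~\ref{lem:star}, $\bar N_f$ and $\bar N_g$ are $\Omega$-lattices in a $\cK$-vector space. They have proportional bases by the elementary divisor theorem, and any lifts of these are $S$-bases.

The integer $\min(c_1,c_2)$ is the largest $j$ with $\bar N_f\subset X^j*\bar N_g=\pi^j\bar N_g$. The sum $c_1+c_2$ is the relative $\FF$-dimension of the two lattices. Hence the elementary divisors over $\Omega$ and over $\FF\lb\pi\rb$ have the same exponents. Finally, let $B$ be the matrix over $\FF(\!(\pi)\!)$ expressing a basis of $\bar N_f$ in a basis of $\bar N_g$. Comparing the determinants of $\vp$ gives $-(p-1)h_f=-(p-1)h_g+(p-1)v(\det B)$.
\end{proof}

\subsection{Standard bases}

Let $L$ be a free $\FF\lb\pi\rb$-module of rank $2$ with a semilinear operator $\vp$ on $L[1/\pi]$. We call a basis $b_1,b_2$ \emph{standard} of height $h\ge1$ if
\[
\vp(b_1)\in\FF\lb\pi\rb^\times b_2,\qquad\vp(b_2)\in\pi^{-(p-1)h}\,\FF\lb\pi\rb^\times b_1 .
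\]
A basis of a Wach module is standard if its reduction is. For example, suppose that $\ord_pa_p>\lfloor(k-2)/(p-1)\rfloor$ or that $k\le p+1$. After twisting, Berger--Li--Zhu \cite[\S3 and Remark~4.1.2]{BLZ} give a $G_{\Qp}$-stable lattice in $V$ whose Wach module has a basis with
\begin{equation}\label{eq:BLZ}
\vp(n_1)=n_2,\qquad\vp(n_2)=q^{-h}(-\ve n_1+zn_2),\qquad z\in\vpi S.
\end{equation}
These are the bases used in \cite[\S4.2]{HL}.

\begin{lemma}\label{lem:standard}
Let $b_1,b_2$ be a standard basis of $L$ of height $h$.
\begin{enumerate}
\item For $\delta\in\Gamma$, a non-zero $\delta$-semilinear map $L\to L$ commuting with $\vp$ is diagonal with unit entries.
\item For $x=x_1b_1+x_2b_2$, the ratio $(x\wedge\vp x)/(b_1\wedge b_2)$ is a sum of two terms of valuations $(p+1)v(x_1)$ and $(p+1)v(x_2)-(p-1)h$.
\item Suppose that $L$ is the reduction of a Wach module and that $p+1\nmid h$. If $x\neq0$ is $\Delta$-invariant, these two valuations are different. In particular, $L[1/\pi]$ is an irreducible $(\vp,\Gamma)$-module.
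\end{enumerate}
\end{lemma}
\begin{proof}
Write the map in (1) as $b_1\mapsto sb_1+rb_2$, $b_2\mapsto r'b_1+s'b_2$. Commutation with $\vp$ gives
\begin{gather*}
v(s')=pv(s),\qquad v(s)=pv(s'),\\
v(r')=pv(r)-(p-1)h,\qquad v(r)=pv(r')+(p-1)h .
\end{gather*}
If $r$ or $r'$ were non-zero, then $v(r')=-(p-1)h/(p+1)<0$, which is impossible. Hence $r=r'=0$ and $v(s)=v(s')=0$.

Part (2) is a direct computation. In (3), $\Delta$ acts diagonally by (1) and trivially modulo $\pi$, so $p-1$ divides $v(x_i)$ when $x_i\ne0$. Equality of the two valuations would then give $p+1\mid h$. A $(\vp,\Gamma)$-stable line would contain a $\Delta$-invariant $x\ne0$ by Hilbert's Theorem~90, and we would have $x\wedge\vp x=0$.
\end{proof}

\begin{proposition}\label{prop:c}
Suppose that $N_f$ and $N_g$ are given standard bases and that $p+1\nmid h_f$. Exactly one of the following holds.
\begin{enumerate}
\item $h_g\equiv h_f\bmod p^2-1$. The bases are matched, with
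\[
(c_1,c_2)=\Big(\frac{h_g-h_f}{p+1},\ \frac{p(h_g-h_f)}{p+1}\Big).
\]
\item $h_g\equiv ph_f\bmod p^2-1$. The bases $(n_{f,2},n_{f,1})$ and $(n_{g,1},n_{g,2})$ are matched, with
\[
(c_1,c_2)=\Big(\frac{h_g-ph_f}{p+1},\ \frac{ph_g-h_f}{p+1}\Big).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
In both reduced bases $\vp$ is antidiagonal and $\Gamma$ is diagonal. So the diagonal and antidiagonal parts of the isomorphism $\DD(\bar\T_f)\to\DD(\bar\T_g)$ are each morphisms of $(\vp,\Gamma)$-modules. By $\Delta$-equivariance, their non-zero entries have valuation divisible by $p-1$.

If the diagonal part $\bar n_{f,i}\mapsto r_i\bar n_{g,i}$ is non-zero, then
\[
pv(r_1)=v(r_2),\qquad pv(r_2)-(p-1)h_g=v(r_1)-(p-1)h_f .
\]
Hence $(v(r_1),v(r_2))$ is the pair in (1), and the congruence in (1) follows. If the antidiagonal part $\bar n_{f,3-i}\mapsto r_i\bar n_{g,i}$ is non-zero, then
\[
pv(r_1)=v(r_2)-(p-1)h_f,\qquad pv(r_2)-(p-1)h_g=v(r_1).
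\]
This gives the pair and the congruence in (2). The two congruences together would imply $p+1\mid h_f$, so only one part is non-zero. Finally, the line $\FF(\!(\pi)\!)\bar n_{g,i}$ is $\Gamma$-stable. By Lemma~\ref{lem:star} it equals $\cK*\bar n_{g,i}$, and $r_i\bar n_{g,i}=F_i*\bar n_{g,i}$ with $\ord_XF_i=v(r_i)$.
\end{proof}

Case (2) is extremal among all slopes.

\begin{proposition}\label{prop:bounds}
Suppose that $\bar\T_f|_{G_{\Qp}}$ is absolutely irreducible. For any slopes and any matched bases,
\[
\frac{h_g-ph_f}{p+1}\le c_i\le\frac{ph_g-h_f}{p+1}.
\]
\end{proposition}
\begin{proof}
After enlarging $\FF$, the local representation is an unramified twist of $\mathrm{ind}(\omega_2^a)$, where $\omega_2$ is the fundamental character of level two, $a\ge1$ and $p+1\nmid a$. So it is also the reduction of a crystalline representation with weights $\{0,a\}$ and trace of Frobenius zero \cite[\S4.1]{BLZ}. By \eqref{eq:BLZ}, $\cD$ contains a reduced Wach module with a standard basis $b_1,b_2$ of height $a$. Put
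\begin{gather*}
w(x_1b_1+x_2b_2)=\min\Big(v(x_1)-\frac a{p+1},\ v(x_2)-\frac{pa}{p+1}\Big),\\
w(r\,b_1\wedge b_2)=v(r)-a .
\end{gather*}
Then $w\circ\vp=pw$ and $w(x\wedge y)\ge w(x)+w(y)$. For $\Delta$-invariant $x$, Lemma~\ref{lem:standard} gives $w(x\wedge\vp x)=(p+1)w(x)$.

Let $\bar N$ be either of our two lattices. The determinant of $\vp$ shows that a generator of $\wedge^2\bar N$ has $w=-h$. If $x\in\bar N$ is $\Delta$-invariant, then $\vp x\in\pi^{-(p-1)h}\bar N$, whence $(p+1)w(x)\ge-ph$. Now take $\Delta$-invariant bases $(x_i)$ of $\bar N_f$ and $(y_j)$ of $\bar N_g$. The entries $\pm(x_i\wedge y_j)/(y_1\wedge y_2)$ of the transition matrix have valuation at least
\[
h_g-\frac{p(h_f+h_g)}{p+1}=\frac{h_g-ph_f}{p+1}.
\]
This is the lower bound. The upper bound follows from $c_1+c_2=h_g-h_f$.
\end{proof}

\subsection{Existence of standard bases}

Bergdall and Levin \cite{BL} improved the bound of \cite{BLZ} to $\lfloor(k-1)/p\rfloor$ for Kisin modules. They write down a $\vp$-module on a small disc and make its matrix integral by successive changes of basis. We adapt their idea to Wach modules, where the action of $\Gamma$ must also be controlled.

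\begin{proposition}\label{prop:exist}
Let $m=\lfloor(h-1)/p\rfloor$, $\ve\in\cO^\times$ and $a\in\vpi\cO$. Let $W$ be the crystalline representation of $G_{\Qp}$ with weights $\{0,-h\}$ whose Frobenius has trace $a$ and determinant $\ve p^h$.
\begin{enumerate}
\item If $\ord_pa>m$, some lattice in $W(h)$ has a Wach module with a standard basis.
\item If $h=1+p+\dots+p^{2r}$ with $r\ge1$ and $\ord_pa=m$, no lattice does.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:BLZ} we may assume that $m\ge1$ and $a\ne0$. Put $\alpha=\ord_pa$. In both cases
\[
\kappa:=\min(2\alpha,h)-m-1>0 .
\]

\emph{Step 1: a model on a small disc.} Let $e=p(p-1)$. Let $R$ be the ring of series $\sum a_n\pi^n$ over $E$ which converge for $\ord_p\pi\ge1/e$. It is complete for
\[
v_R\Big(\sum a_n\pi^n\Big)=\min_n\big(\ord_pa_n+\lfloor n/e\rfloor\big),
\]
and $v_R(FG)\ge v_R(F)+v_R(G)$. Put $\tau=q^p/p$ and $q_n=\vp^{n-1}(q)$. We have $q_2\equiv q^p\equiv\pi^e\bmod p$. Hence the unit ball $R^\circ\supset S$ is the $p$-adic completion of $\cO[\pi,\tau]$, and the $\pi^i\tau^j$ with $0\le i<e$ and $j\ge0$ form an orthonormal basis of $R$. Also $q_2/p\in R^\circ$, so $R^\circ$ is stable under $\vp$ as well as under $\Gamma$. Since $\vp^n(\pi)=\pi q_1\cdots q_n\in p^{n-1}R^\circ$, we have $\vp^n(F)\to F(0)$ for all $F\in R$, and $q_n/p\in1+p^{n-2}R^\circ$ for $n\ge3$. Thus
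\[
Z=\prod_{n\ge2}(q_n/p)^{(-1)^nh}\in(q_2/p)^h(1+pR^\circ).
\]

As in \cite{BLZ}, let $\lambda_+$ and $\lambda_-$ be the products of the $q_n/p$ over even and odd $n$ respectively. Then $\vp(\lambda_-)=\lambda_+$, $\vp(\lambda_+)=p\lambda_-/q$ and $Z=(\lambda_+/\vp\lambda_+)^h$. Moreover $\lambda_\pm/\delta(\lambda_\pm)\in1+\pi S$ for $\delta\in\Gamma$. On $Rx_1\oplus Rx_2$ define
\begin{equation}\label{eq:cyclic}
\vp(x_1)=x_2,\qquad\vp(x_2)=-\ve q^hx_1+zx_2
\end{equation}
with $z=aZ$, and let $\delta$ multiply $x_1$ by $(\lambda_-/\delta\lambda_-)^h$ and $x_2$ by $(\lambda_+/\delta\lambda_+)^h$. The identities above show that this action commutes with $\vp$. It is trivial modulo $\pi$.

\emph{Step 2: changing the basis.} Consider any basis satisfying \eqref{eq:cyclic} with $v_R(z)\ge\alpha$. Let $z_0$ be the part of $z$ involving the $\pi^i\tau^j$ with $j\le m$, and let $\beta=v_R(z-z_0)\ge\alpha$. As $p(m+1)\ge h$, we can write
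\[
z=z_0+\ve q^hy,\qquad v_R(y)\ge\beta-m-1 .
\]
Put $u=1-z_0\vp(y)$. Then $v_R(u-1)\ge\alpha+\beta-m-1>0$. The vectors
\[
x_1'=x_1-yx_2,\qquad x_2'=\vp(x_1')=\ve q^h\vp(y)x_1'+ux_2
\]
form a basis, and
\[
\vp(x_2')=-\ve q^h\frac{\vp(u)}ux_1'+z'x_2',\qquad z'=z_0\frac{\vp(u)}u+\ve q_2^h\vp^2(y).
\]
The product $s=\prod_{n\ge0}\vp^n\big(u/u(0)\big)^{(-1)^{n+1}}$ converges. It satisfies $s\vp(s)=u(0)/u$ and $v_R(s-1)\ge v_R(u-1)$. So the basis $sx_1',\vp(s)x_2'$ satisfies \eqref{eq:cyclic} with $z''=z'\vp^2(s)/\vp(s)$ in place of $z$, and
\[
v_R(z''-z_0)\ge\min(2\alpha,h)+\beta-m-1=\beta+\kappa .
\]
We iterate. At each step $\beta$ increases by at least $\kappa$, and the change of basis differs from the identity by a matrix with $v_R\ge\beta-m-1$. The bases therefore converge to a basis, again denoted $x_1,x_2$, which satisfies \eqref{eq:cyclic}. Now $z$ is a combination of the $\pi^i\tau^j$ with $j\le m$, and $v_R(z-aZ_0)>\alpha$, where $Z_0$ is the corresponding part of $Z$. In particular $z\in ap^{-m}S\subset S$.

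\emph{Step 3: the action of $\Gamma$.} Let $P\in M_2(S)$ and $G\in1+\pi M_2(R)$ be the matrices of $\vp$ and of $\delta\in\Gamma$ in the limit basis. They satisfy $G=P\vp(G)\delta(P)^{-1}$. The poles of $\delta(P)^{-1}$ are zeros of $q$, where $G$ is already analytic. Hence this equation extends $G$ step by step to the open unit disc. For the Gauss valuation $v_t$ at $\ord_p\pi=t<1/(p-1)$, it gives
\[
v_t(G)\ge v_{pt}(G)-(p-1)ht .
\]
Summing a geometric series, we see that $G$ is bounded, that is, $G\in M_2(S[1/p])$.

Let $M=Sx_1\oplus Sx_2$. By Berger's equivalence \cite[\S III.4]{Be04}, $M[1/p]$ is the Wach module of a crystalline representation with weights in $[-h,0]$. Its filtered $\vp$-module is $M[1/p]/\pi$, with $\Fil^i$ the image of $\{x:\vp x\in q^iM[1/p]\}$. The class of $x_1$ is not in $\Fil^1$, and $\vp$ has trace $a$ and determinant $\ve p^h$ by Step~1. So the weights are $\{0,-h\}$, and the representation is $W$.

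\emph{Step 4: proof of (1).} Here $\bar z=0$, so $\pi^{-h}\bar x_2,\pi^{-h}\bar x_1$ is a standard basis of $\pi^{-h}\bar M$. If some $G$ were not integral, a multiple $\vpi^nG$ with $n>0$ would have a non-zero reduction divisible by $\pi$. This contradicts Lemma~\ref{lem:standard}(1). Hence $M$ is $\Gamma$-stable, and is the Wach module of a lattice $T\subset W$. The Wach module of $T(h)$ is $\pi^{-h}M\otimes\chi^h$.

\emph{Step 5: proof of (2).} In $R^\circ/\vpi=(\FF[\pi]/\pi^e)[\tau]$ we have $Z=(\tau+c)^h$, where $c=(q_2-q^p)/p$ is a unit of $S$. By Lucas's theorem $p\nmid\binom hm$, so the coefficient of $\tau^m$ is a unit. Hence the reduction of $z$ in $\FF\lb\pi\rb$ has $v(\bar z)=em<(p-1)h$.

Suppose that $M'$ is the Wach module of a lattice in $W$ and that $\pi^{-h}M'$ has a standard basis. Scale $M'$ so that $M\subset M'$ and $M\not\subset\vpi M'$. Since $h\equiv1\bmod p+1$, Lemma~\ref{lem:standard}(2) shows that $\bar M'[1/\pi]$ has no $\vp$-stable line. So $\bar M\to\bar M'$ is injective. It is bijective, because $\det\vp$ has the same valuation on both sides. But $\vp^2(\bar M')\subset\pi^{(p-1)h}\bar M'$, whereas $\vp^2(\bar x_1)$ has the coordinate $\bar z$. This is a contradiction.
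\end{proof}

\section{Algebraic Iwasawa invariants}\label{sec:inv}

\subsection{An index formula}

The group $\Gal(\QQ_\Sigma/\QQ)$ has $p$-cohomological dimension $2$, and $\bar\T$ is odd. As in \cite[Propositions~3 and~4]{Gr}, the Hochschild--Serre spectral sequence and the global Euler characteristic formula show that
\begin{equation}\label{eq:euler}
\bar Y_2\text{ is free over }\Omega,\qquad\rank_\Omega\bar Y_1=1+\rank_\Omega\bar Y_2 .
\end{equation}

Let $M,M'$ be finitely generated $\Omega$-modules, and let $u:M\otimes\cK\to M'\otimes\cK$ be an isomorphism. Put
\[
\ind(u)=\ord_X\det u+\dim_\FF M'_{\mathrm{tors}}-\dim_\FF M_{\mathrm{tors}},
\]
where the determinant is taken in bases of the free quotients. The index is additive under composition. It equals $\dim\coker u-\dim\ker u$ when $u$ comes from a map $M\to M'$. We apply this to $M=\bar H$, $M'=\bar Y_1\oplus\Omega$ and
\[
\bar\Phi_i=(\overline{\loc},\overline{\Col}_i):\ \bar H\otimes\cK\longrightarrow(\bar Y_1\oplus\Omega)\otimes\cK .
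\]

\begin{proposition}\label{prop:index}
For any basis of $N$, we have $\mu_i(f,\theta)=0$ if and only if $\bar\Phi_i$ is an isomorphism. In that case
\begin{align}
\tl_i(f,\theta)&=\ind(\bar\Phi_i)+\dim\bar H^2-\dim\bar Y_0,\label{eq:index}\\
\lambda_i^{\Sigma_0}(f,\theta)&=\lambda_i(f,\theta)+\sum_{\ell\in\Sigma_0}\delta_\ell(f,\theta).\label{eq:primitive}
\end{align}
\end{proposition}
\begin{proof}
Let $C$ be the cokernel of $\Phi=(\loc,\Col_i):H\to Y_1\oplus\Lambda$. There is an exact sequence
\[
0\to\cX_i^{\Sigma_0}(f,\theta)\to C\to\coker\Col_i\to0 .
\]
So $\mu_i(f,\theta)=0$ if and only if $C/\vpi C$ is finite, and then $\tl_i(f,\theta)=\rank_\cO C$. By \eqref{eq:local} and \eqref{eq:global}, $C/\vpi C$ is finite exactly when $\bar\Phi_i$ is surjective. Its source has dimension $2$, and its target has dimension at least $2$ by \eqref{eq:euler}. This proves the first assertion.

Suppose that $\bar\Phi_i$ is an isomorphism. Then $\bar Y_2=0$ by \eqref{eq:euler}. By \eqref{eq:global}, $Y_2=0$, $Y_1[\vpi]=0$, and $Y_1$ has $\Lambda$-rank $1$. As $C$ is torsion and $H$ is torsion-free of rank $2$, the map $\Phi$ is injective. The snake lemma now gives
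\[
0\to C[\vpi]\to H/\vpi H\to Y_1/\vpi Y_1\oplus\Omega\to C/\vpi C\to0 .
\]
Hence $\rank_\cO C$ is the index of the middle map. By additivity, this index is
\[
\ind(\bar\Phi_i)+\dim H^2[\vpi]-\dim Y_0[\vpi].
\]
As $H^2$ and $Y_0$ are finite, $\dim H^2[\vpi]=\dim\bar H^2$ and $\dim Y_0[\vpi]=\dim\bar Y_0$. This proves \eqref{eq:index}.

Since $Y_2=0$, the Poitou--Tate sequence identifies the kernel of $H\oplus\bigoplus H_\ell\to Y_1$ with the global Iwasawa cohomology $H^1_\Iw(\QQ_\Sigma/\QQ,\T)^\theta$. This module is torsion-free, because $\T^{G_{\Qinf}}=0$. The kernel of $\ker\Col_i\oplus\bigoplus H_\ell\to Y_1$ is a submodule of it. That kernel is also torsion, since $\Phi$ is injective and the $H_\ell$ are torsion. It is therefore zero, and \eqref{eq:primitive} follows.
\end{proof}

\subsection{Congruent forms}

\begin{theorem}\label{thm:main}
Let $f$ and $g$ be any two forms satisfying \textbf{(cong)}. Their Wach modules admit matched bases. For all matched bases, all $\theta$ and $i=1,2$, we have $\mu_i(f,\theta)=0$ if and only if $\mu_i(g,\theta)=0$. In that case $\tl_i(g,\theta)=\tl_i(f,\theta)+c_i$, that is,
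\[
\lambda_i(g,\theta)-\lambda_i(f,\theta)=c_i+\xi_i(f,\theta)-\xi_i(g,\theta)+\sum_{\ell\in\Sigma_0}\big(\delta_\ell(f,\theta)-\delta_\ell(g,\theta)\big).
\]
Here $c_1,c_2$ are the exponents of the elementary divisors of $\bar N_f$ with respect to $\bar N_g$, and $c_1+c_2=k_g-k_f$.
\end{theorem}
\begin{proof}
The assertions about the bases and the $c_i$ are Proposition~\ref{prop:matched}. The modules $\bar H$, $\bar H^2$, $\bar Y_r$, the $\cK$-vector space $\cD$, and the maps $\overline{\loc}$ and $\bar\cC$ depend only on the residual representation. So they are the same for $f$ and $g$. From $\bar n_{f,i}=F_i*\bar n_{g,i}$ we get $\overline{\Col}_{g,i}=F_i\,\overline{\Col}_{f,i}$, and thus
\[
\bar\Phi_{g,i}=(1\oplus F_i)\circ\bar\Phi_{f,i}.
\]
The map $1\oplus F_i$ is an isomorphism of index $c_i$. We conclude by Proposition~\ref{prop:index}.
\end{proof}

\begin{theorem}\label{thm:explicit}
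Let $f$ and $g$ satisfy \textbf{(cong)}. Assume that $p+1\nmid k_f-1$, which is automatic if $k_f$ is even, and that
\[
\ord_pa_p(f)>\Big\lfloor\frac{k_f-2}p\Big\rfloor,\qquad\ord_pa_p(g)>\Big\lfloor\frac{k_g-2}p\Big\rfloor .
\]
Then $N_f$ and $N_g$ have standard bases, and $h_g$ is congruent to exactly one of $h_f$ and $ph_f$ modulo $p^2-1$. Put $i'=i$ in the first case and $i'=3-i$ in the second. For any standard bases and any $\theta$, we have $\mu_i(g,\theta)=0$ if and only if $\mu_{i'}(f,\theta)=0$, and then
\[
\tl_i(g,\theta)-\frac{p^{\,i-1}(k_g-1)}{p+1}=\tl_{i'}(f,\theta)-\frac{p^{\,i'-1}(k_f-1)}{p+1}.
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:exist}, each of the two local representations has a lattice whose Wach module has a standard basis. By Lemma~\ref{lem:standard}(3) applied to $f$, their common reduction is irreducible. Hence the $G_{\Qp}$-stable lattices in each are unique up to homothety, and $N_f$ and $N_g$ have standard bases. Now combine Proposition~\ref{prop:c} with Theorem~\ref{thm:main}.
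\end{proof}

\subsection{Vanishing of $\mu$-invariants}

Consider the following condition on the residual representation.
\begin{itemize}
\item[\textbf{(A$_\theta$)}] $H^2(\QQ_\Sigma/K_\infty,W)=0$ for $W=\bar\T\otimes\theta^{-1}$ and for its Cartier dual.
\end{itemize}
This is the cohomological form of Conjecture~A of Coates--Sujatha \cite{CS} for these two modules, which asserts that $\mu=0$ for the fine Selmer groups.

\begin{lemma}\label{lem:A}
Condition \textbf{(A$_\theta$)} holds if and only if $\bar Y_1$ has $\Omega$-rank $1$ and $\overline{\loc}\otimes\cK\ne0$.
\end{lemma}
\begin{proof}
The vanishing for the Cartier dual says that $\bar Y_2=0$. By \eqref{eq:euler}, this means that $\bar Y_1$ has rank $1$. Now let $W=\bar\T\otimes\theta^{-1}$. In the Poitou--Tate sequence for $\bar\T$ over $\Qinf$, the local terms other than $\bar H$ are finite. So $\coker\overline{\loc}$ has the same $\Omega$-rank as $H^2_\Iw(\QQ_\Sigma/\QQ,\bar\T)^\theta$. This is also the rank of the free $\Omega$-module $H^2(\QQ_\Sigma/K_\infty,W)^\vee$. Indeed, both ranks equal $\lim p^{-n}\dim H^2(\QQ_\Sigma/K_n,W)$, where $K_n$ is the $n$-th layer of $K_\infty$. Thus the vanishing for $W$ says that $\overline{\loc}\otimes\cK$ is surjective.
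\end{proof}

\begin{theorem}\label{thm:generic}
Let $f$ and $g$ satisfy \textbf{(cong)}. If \textbf{(A$_\theta$)} fails, there is no basis and no $i$ for which $\mu_i(f,\theta)=0$. On the other hand, there are matched bases with the following properties for all $\theta$ and both $i$.
\begin{enumerate}
\item $\cX_i(f,\theta)$ and $\cX_i(g,\theta)$ are $\Lambda$-torsion, and $\xi_i(f,\theta)=\xi_i(g,\theta)=0$.
\item If \textbf{(A$_\theta$)} holds, then $\mu_i(f,\theta)=\mu_i(g,\theta)=0$ and
\[
\lambda_i^{\Sigma_0}(g,\theta)=\lambda_i^{\Sigma_0}(f,\theta)+c_i .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from Proposition~\ref{prop:index} and Lemma~\ref{lem:A}. If \textbf{(A$_\theta$)} holds, the kernel of $\overline{\loc}\otimes\cK$ corresponds under \eqref{eq:iso} to a $\cK$-line $B_\theta\subset\cD$. The map $\bar\Phi_i$ is then an isomorphism if and only if $\bar n_{3-i}\notin B_\theta$.

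Start with proportional $\Omega$-bases of $\bar N_f$ and $\bar N_g$. A $\cK$-automorphism of $\cD$ close to the identity preserves both lattices, and takes these bases to proportional bases. We choose it so that no basis vector lands in any of the finitely many lines $B_\theta$. Any lifts of the resulting bases are matched, and have $\mu_i=0$ whenever \textbf{(A$_\theta$)} holds.

It remains to choose the lifts, which we do separately for each form. By Kato \cite[Theorem~12.4]{Ka}, the global module $H^2_\Iw$ is $\Lambda$-torsion for the form and for its dual. Hence $Y_1$ has rank $1$ and $\loc$ has torsion cokernel. So $\cC(\ker\loc)$ spans a line in $N\otimes\mathrm{Frac}(\Lambda)$, and $\cX_i$ is torsion as soon as $n_{3-i}$ is not on this line. Together with Corollary~\ref{cor:xi}(1), this shows that (1) holds if the basis vectors avoid finitely many proper $E$-subspaces of $N\otimes E$. No coset of $\vpi N$ lies in such a union. The formula in (2) now follows from Theorem~\ref{thm:main}.
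\end{proof}

\begin{corollary}\label{cor:eis}
If $\bar\T_f$ is a reducible $G_\QQ$-module, then \textbf{(A$_\theta$)} holds for every $\theta$. The conclusions of Theorem~\ref{thm:generic}(2) are then unconditional.
\end{corollary}
\begin{proof}
The argument is the usual one (compare \cite{CS}). By d\'evissage we may replace $W$ by a character. It becomes trivial over an abelian field $L\supset\QQ(\mu_p)$ of degree prime to $p$. The theorem of Ferrero--Washington \cite{FW} says that the classical $\mu$-invariant of $L$ is zero, and this implies $H^2(\QQ_\Sigma/LK_\infty,\mu_p)=0$. Restriction to $LK_\infty$ is injective, so the result follows.
\end{proof}

\section{Hypotheses and examples}\label{sec:examples}

The table records what becomes of the assumptions of \cite{HL}, other than \textbf{(cong)}.

\begin{center}
\begin{tabular}{|p{26ex}|p{46ex}|}
\hline
\textbf{Assumption in \cite{HL}}&\textbf{Status here}\\ \hline\hline
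equal even weights, real coefficients&removed\\ \hline
\textbf{(irred)}, \textbf{(inv)}&removed\\ \hline
\textbf{(BLZ)}&removed in Theorem~\ref{thm:main}; weakened to $\lfloor(k-2)/p\rfloor$ for the closed formula\\ \hline
\textbf{(tor)}&not assumed; true for suitable bases\\ \hline
\textbf{($\mu=0$)}&equivalent to \textbf{(A$_\theta$)} for suitable bases\\ \hline
\end{tabular}
\end{center}

\begin{remark}\label{rk:HL}
In the setting of \cite[Theorem~4.6]{HL}, the weights are equal and even and the bases are those of \eqref{eq:BLZ}. Then $c_1=c_2=0$, and $\xi_2(f,\theta)=\xi_2(g,\theta)$ by Corollary~\ref{cor:xi}. Likewise $\xi_1=0$ unless $a_p=p^{k-2-j}+\ve p^j$ for some $j$ with $\omega^j=\theta$. Away from these values we recover the equality of non-primitive $\lambda$-invariants.

At these values that equality needs the correction $\xi_1(f,\theta)-\xi_1(g,\theta)$. The reason is that congruent Coleman maps need not have congruent kernels, a point which affects \cite[Lemma~4.4]{HL}. For instance, let $k=4$, $\ve_f=\ve_g=1$, $a_p(g)=2p$ and $a_p(f)=-2p$. If $\mu_1(f,\omega)=0$, then $\lambda_1^{\Sigma_0}(g,\omega)=\lambda_1^{\Sigma_0}(f,\omega)-1$.
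\end{remark}

\begin{example}
Let $k_f=2$ and $k_g=p+1$. The slope conditions of Theorem~\ref{thm:explicit} are automatic. When the $\mu$-invariants vanish, we get
\[
\tl_1(g,\theta)=\tl_2(f,\theta),\qquad\tl_2(g,\theta)=\tl_1(f,\theta)+p-1 .
\]
This is the algebraic counterpart of the relation between signed $p$-adic $L$-functions in \cite[Theorem~C]{GL}.
\end{example}

\begin{example}\label{ex:cm}
Let $f$ be the form of level $32$ attached to $\mathcal E:y^2=x^3-x$, and let $\eta$ be the corresponding Hecke character of $\QQ(\sqrt{-1})$. Let $p\ge7$ satisfy $p\equiv3\bmod4$. For $n\ge0$, let $g_n$ be the newform attached to $\eta^{1+n(p^2-1)}$. It has weight $2+n(p^2-1)$, level $32$, trivial nebentypus and $a_p=0$. The $p$-adic character attached to $\eta$ reduces to a character with values in $\FF_{p^2}^\times$, so $f$ and $g_n$ satisfy \textbf{(cong)}.

Take the bases \eqref{eq:BLZ} with $z=0$. By \cite[\S5]{LLZ10}, they give the plus and minus Selmer groups of \cite{Ko,Le}. Take $\theta=1$, so that we work over $K_\infty$. We have $\delta_2=0$ for all these forms, since inertia at $2$ has no invariants.

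The $p^\infty$-Selmer group of $\mathcal E/\QQ$ is zero \cite{Ru}, and the Tamagawa numbers are prime to $p$. By \cite[Theorem~1.2]{Ki13}, the constant term of each signed characteristic series is, up to a unit, the product of the order of this group and the Tamagawa numbers. Hence $\mu_i(f,1)=\lambda_i(f,1)=0$. Corollary~\ref{cor:xi} gives
\[
\xi_1(f,1)=\xi_2(f,1)=\xi_1(g_n,1)=0,\qquad\xi_2(g_n,1)=n(p+1)(p-2),
\]
and Proposition~\ref{prop:c} gives $(c_1,c_2)=\big(n(p-1),\,np(p-1)\big)$. By Theorem~\ref{thm:explicit}, both signed Selmer groups of $g_n$ over $K_\infty$ are cotorsion with $\mu=0$, and
\[
\lambda_1(g_n,1)=n(p-1),\qquad\lambda_2(g_n,1)=2n .
\]
Both $\lambda$-invariants are thus unbounded, although the level and the residual representation are fixed.
\end{example}

\end{document}
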